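# Unbeatable Uniform Set Consensus

Claude

*Autonomous unpublished manuscript*

## Breaking the Symmetry between Values via a Vectorial Fixed Point

## ABSTRACT

In uniform $k$-set consensus, the processes of a crash-prone system may decide on at most $k$ distinct values, counting the decisions of processes that later crash. A protocol is *unbeatable* if no other protocol always decides as early and sometimes earlier. In 2016, Castañeda, Gonczarowski and Moses gave an unbeatable protocol for the nonuniform problem. They also gave a fast protocol for the uniform problem, and left open whether it is unbeatable. We show that for $k\ge2$ it is not, and we construct an explicit polynomial-time protocol that dominates it and is unbeatable. The construction applies to $n$ synchronous processes with inputs in $\{0,\dots,k\}$ and at most $t$ crashes, whenever $n\ge t+k+1$. The protocol is characterised by a *vectorial* fixed point of temporal-epistemic formulae, with one coordinate per value. We compute this fixed point in closed form and find that every value has its own decision threshold. Unbeatability is proved by a mod 2 degree argument.

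## Categories and Subject Descriptors

[**Theory of computation**]: Distributed algorithms; [**Artificial intelligence**]: *Reasoning about belief and knowledge*

## 1. INTRODUCTION

The worst-case time of synchronous $k$-set consensus is well understood: with $t$ crashes among $n\ge t+k+1$ processes, it is $\lfloor t/k\rfloor+1$ rounds [5]. A finer question is when each process can decide in each run. Unbeatable protocols answer this question for consensus [2] and for nonuniform $k$-set consensus [3]. For uniform $k$-set consensus, which is the classical form of the problem, [3] presents a protocol $\text{u-P}_{\min[k]}$ that beats all earlier ones, and asks whether it is unbeatable. An example shows what makes this case different.

EXAMPLE 1.1 (LANDING SITES).
*Each of seven drones proposes one of the landing sites 0, 1 and 2. Only two sites can be staffed. The drones exchange messages in rounds, and up to four may lose their radios. A drone that has committed to a site lands there even if its radio then fails. Consider a drone that proposed 2, after one round.*

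*(a) It has heard six proposals of 2, including its own, and one of 0. It may commit, since nobody proposed 1.*

*(b) It has heard five proposals of 2 and one of 0, and one drone was silent.*

*(c) It has heard five proposals of 2 and one of 1, and one drone was silent.*

*No protocol can commit to 0 in (b) and also to 1 in (c). Two drones may be in these situations in the same run and then both fall silent, leaving three drones that have heard only of site 2.*

The protocol $\text{u-P}_{\min[2]}$ waits in all three situations. Situation (a) therefore already shows that it can be beaten. The substantial problem is to find where the improvements end, and situations (b) and (c) show the difficulty. The condition for deciding on one value depends on the conditions for the other values, which may be met by other processes at other times.

Gonczarowski and Moses [8] handled a similar interdependence in timed coordination. They took a fixed point of a function on *tuples* of events, and let each agent act as soon as its own coordinate holds. Our protocol can be described similarly, with coordinates indexed by values. In the example, the function is

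$$
\begin{pmatrix}x_0\\x_1\\x_2\end{pmatrix}\mapsto
\begin{pmatrix}K_0\,\neg(\Diamond x_1\wedge\Diamond x_2)\\K_1\,\neg(\Diamond x_0\wedge\Diamond x_2)\\K_2\,\neg(\Diamond x_0\wedge\Diamond x_1)\end{pmatrix}.
$$

Here $\Diamond x$ says that some process is in a state of $x$ at some time in the run, and $K_v\varphi$ is the set of states that know $\varphi$ and whose least known value is $v$. The fixed point that we select commits in (a) and (b), and waits in (c).

Unlike the function in [8], ours reverses order, so optimality does not follow from Tarski's theorem. Moreover, a competing protocol may change the decided values as well as the decision times. Most of our technical work goes into excluding such competitors.

Section 4 defines the fixed point, Section 5 states the results on the protocol it yields, and Section 6 computes it. Our contributions are as follows.

- The question of [3] is answered in the negative for every $k\ge2$.
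- An unbeatable protocol for uniform $k$-set consensus is given for all $k\ge1$ and $n\ge t+k+1$. It dominates $\text{u-P}_{\min[k]}$, and so is also worst-case optimal.
- The fixed point describing the protocol is shown to be equivalent to three simple tests on the local state.

## 2. RELATED WORK

Set consensus is due to Chaudhuri [4]. Its synchronous round complexity was determined by Chaudhuri, Herlihy, Lynch and Tuttle [5], and bounds in terms of the actual number of crashes were studied by Gafni, Guerraoui and Pochon [7]. Halpern, Moses and Waarts [9] introduced the optimality notion now called unbeatability. They optimised binary agreement protocols one decision value at a time, and the procedure in Definition 4.2 follows that pattern.

The closest work is that of Castañeda, Gonczarowski and Moses [2, 3], from which we take the model, the low and high values, and the hidden nodes. Their unbeatability proof for nonuniform set consensus uses Sperner's lemma to force the values decided at certain nodes. Our proof determines only a parity attached to a family of runs. Two of its tools have earlier relatives. The map $\Phi$ of Appendix C is a continuous counterpart of the perturbation of runs in [5], and the spaces of Lemma A.2 play the role of the pseudospheres of Herlihy, Rajsbaum and Tuttle [10]. We know of no earlier explicit unbeatable protocol for uniform $k$-set consensus with $k\ge2$.

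## 3. MODEL AND NOTATION

We use the model of [3]. There are processes $1,\dots,n$, with inputs in $V=\{0,\dots,k\}$, where $k\ge1$. Round $m+1$ takes place between times $m$ and $m+1$. A process that crashes in round $m+1$ is *active*, and may decide, at times $0,\dots,m$. Its messages in round $m+1$ reach an arbitrary subset of the processes, and it sends nothing later. All other messages are delivered. At most $t$ processes crash. Unless stated otherwise, we assume

$$n-t\ge k+1 .$$

### 3.1 Nodes and Knowledge

As usual, it suffices to consider full-information protocols [3, 6]. A *node* is a process together with its local state. At time 0 the state is the input. At time $m+1$ it is the set of time-$m$ nodes that the process has received, including its own. *Layer $m$* of a run is the set of nodes of the processes active at time $m$.

A node *sees* itself and everything seen by the nodes it receives. It sees a value if it sees a time-0 node with that input. The *minimum* $\min(y)$ is the least value that $y$ sees. The values in $L=\{0,\dots,k-1\}$ are *low*. A node is *low* if its minimum is low, and *high* otherwise. A layer is *complete* if all $k+1$ values are minima of its nodes. A value that is not a minimum in some layer is not a minimum in any later layer.

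A node *knows* a property of runs if every run containing the node has that property. We write $K_v\varphi$ for the set of nodes with minimum $v$ that know $\varphi$. For a set $x$ of nodes, $\Diamond x$ is the property that the run contains a node of $x$.

### 3.2 Protocols and Domination

A protocol solves *uniform $k$-set consensus* if, in every run, every process that never crashes decides, every decided value is an input, and at most $k$ values are decided.

A node $y$ is *$Q$-decided* if under protocol $Q$ its process decides at $y$ or earlier. We then write $Q(y)$ for the value. If $Q$ solves the problem then $y$ sees $Q(y)$, because inputs that $y$ does not see can be replaced by ones that it does.

Protocol $Q$ *dominates* $P$ if every $P$-decided node is $Q$-decided, and does so *strictly* if the converse fails. A solution is *unbeatable* if no solution strictly dominates it.

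## 4. DECISION RULES AS A VECTORIAL FIXED POINT

DEFINITION 4.1 (SAFE ENSEMBLE).
*An **ensemble** is a tuple $\bar\xi=(\xi_v)_{v\in V}$, where $\xi_v$ is a set of nodes with minimum $v$. Ensembles are ordered by coordinate-wise inclusion. An ensemble is **safe** if no run satisfies $\bigwedge_{v\in V}\Diamond\xi_v$.*

Define a function $f$ on ensembles by

$$f(\bar\xi)_v\triangleq K_v\,\neg\bigwedge_{w\ne v}\Diamond\xi_w .$$

This function has useless fixed points, such as ones with an empty coordinate. We therefore start from a baseline $\bar\beta$, where $\beta_v$ consists of the nodes with minimum $v$ that know their own layer to be incomplete.

DEFINITION 4.2 (THE ENSEMBLE $\bar\Xi$).
*Let $\bar\xi^{0}=\bar\beta$. For $v=0,\dots,k$, obtain $\bar\xi^{v+1}$ from $\bar\xi^{v}$ by replacing coordinate $v$ with $f(\bar\xi^{v})_v$. Set $\bar\Xi\triangleq\bar\xi^{k+1}$.*

The next lemma identifies $\bar\Xi$ as the lexicographically greatest fixed point above $\bar\beta$. All proofs are in the appendix.

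LEMMA 4.3.

1. *An ensemble $\bar\xi$ is safe iff $\bar\xi\le f(\bar\xi)$.*
2. *$\bar\beta\le\bar\Xi=f(\bar\Xi)$.*
3. *If $\bar\xi\ge\bar\beta$ is safe and $\xi_w=\Xi_w$ for all $w<v$, then $\xi_v\subseteq\Xi_v$.*

## 5. AN UNBEATABLE PROTOCOL

DEFINITION 5.1 (THE PROTOCOL $\mathrm{Fix}_k$).
*Each process decides at the first time at which its node belongs to some $\Xi_v$, and it decides on that $v$.*

THEOREM 5.2. *$\mathrm{Fix}_k$ solves uniform $k$-set consensus. In a run with $t'$ crashes, all decisions are made by time $\min\{\lfloor t/k\rfloor+1,\lfloor t'/k\rfloor+2\}$.*

Since $\bar\Xi$ is a fixed point, no node can safely be added to it. Our main result is stronger, as it allows the competing protocol to choose all of its decision values afresh.

THEOREM 5.3. *$\mathrm{Fix}_k$ is an unbeatable solution of uniform $k$-set consensus.*

We can also say exactly how far the protocol of [3] falls behind.

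THEOREM 5.4. *$\mathrm{Fix}_k$ dominates $\text{u-P}_{\min[k]}$, strictly if $k\ge2$ and $t\ge1$. A process that decides at time $m$ in $\mathrm{Fix}_k$ decides by time $m+1$ in $\text{u-P}_{\min[k]}$, if it is still active.*

## 6. A CONSTRUCTIVE DESCRIPTION OF THE FIXED POINT

Definition 4.2 quantifies over all runs. We now replace it by tests that a process can perform.

Let $y$ be a time-$m$ node and let $\ell<m$. Let $S_\ell(y)$ be the set of processes heard in round $\ell$ by every time-$\ell$ node that $y$ sees. For $\ell=0$, it is the set of all processes. Every process active at time $\ell$ belongs to $S_\ell(y)$. A process in $S_\ell(y)$ is *hidden at time $\ell$* if $y$ sees no time-$\ell$ node of it [3]. Define the *width*

$$c_\ell(y)\triangleq\#\{\text{processes hidden at time }\ell\}+\#\{\text{distinct low minima of time-}\ell\text{ nodes seen by }y\}.$$

In any run containing $y$, layer $\ell$ has at most $c_\ell(y)$ distinct low minima. Define the *slack* of $y$ by $b(y)\triangleq t$ if $m=0$, and otherwise by

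$$b(y)\triangleq\#\{\text{high nodes received by }y\}-(n-t).$$

DEFINITION 6.1 (RIPE NODE).
*A time-$m$ node $y$ is **ripe** if at least one of the following holds.*

- *(R1) $m>0$, and the time-$(m-1)$ node of the same process is low.*
- *(R2) $c_\ell(y)<k$ for some $\ell<m$.*
- *(R3) $y$ is low and $b(y)<2k-1-\min(y)$.*

In particular, every low node with slack less than $k$ is ripe.

THEOREM 6.2. *For every $v\in V$, the set $\Xi_v$ consists of the ripe nodes with minimum $v$.*

Thus $\mathrm{Fix}_k$ reads: *decide on your minimum as soon as you are ripe.* With states stored as communication graphs, the tests take polynomial time. In Example 1.1, situation (a) has width 1. Situations (b) and (c) have width 2 and slack 2, and their thresholds in (R3) are 3 and 2 respectively. For $k=1$, the tests give the unbeatable uniform consensus protocol of [2].

## 7. CONCLUDING REMARKS

Uniform set consensus is symmetric in the values, yet the fixed point gives the low values $k$ different thresholds, from $2k-1$ down to $k$. Keeping one coordinate per value records this structure.

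Our unbeatability theorem has two restrictions. It uses the value set $\{0,\dots,k\}$, as does the problem statement in [3]. It also assumes $n\ge t+k+1$, as does the lower bound of [5]. We leave open the form of unbeatable protocols for larger value sets and for $n\le t+k$. The negative answer to the question of [3] needs neither restriction (Appendix D).

# APPENDIX

## A. TOPOLOGICAL BACKGROUND

All chains have coefficients in $\mathbb Z_2$, and "$(-1)$-connected" means nonempty. A *carrier* $C$ on a finite simplicial complex $\Gamma$ assigns a subspace $C(\rho)$ of a fixed space to each simplex $\rho$, monotonically in $\rho$. A map or homotopy is *carried* by $C$ if it keeps each $|\rho|$ inside $C(\rho)$. The following standard fact is proved by extension over successive skeleta; see [1, Lemma 10.1].

LEMMA A.1 (CARRIER LEMMA). *Suppose that every $C(\rho)$ is $(j-1)$-connected. If $\dim\Gamma\le j$, then a carried map exists. If $\dim\Gamma\le j-1$, then any two carried maps are joined by a carried homotopy.*

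Let $\Lambda=(\Lambda_p)_{p\in U}$ be a finite family of disjoint nonempty finite sets. Consider the functions $\bigcup_p\Lambda_p\to[0,1]$ that are positive on at most one element of each $\Lambda_p$. Let $Z_j(U,\Lambda)$ consist of those that attain the value 1 on $\Lambda_p$ for all but at most $j$ indices $p\in U$.

LEMMA A.2. *$Z_j(U,\Lambda)$ is $(j-1)$-connected.*

PROOF. Coordinate $p$ ranges over a star with tips $\Lambda_p$. This star is homotopy equivalent, relative to $\Lambda_p$, to a path with vertex set $\Lambda_p$. Applied coordinate-wise, these equivalences and their homotopies never increase the number of coordinates outside the sets $\Lambda_p$. Hence $Z_j(U,\Lambda)$ is homotopy equivalent to the $j$-skeleton of a product of paths, and that product is contractible. □

Let $M$ be the set of nonzero vectors in $\mathbb R_{\ge0}^V$ that have a zero coordinate. Let $M_0\subseteq M$ consist of those with a zero coordinate in $L$. Up to scaling, $M$ is the boundary of a $k$-simplex, and $M_0$ is that boundary with the interior of the facet $L$ removed. So $H_{k-1}(M,M_0)=\mathbb Z_2$, generated by this facet. Fix a singular $(k-1)$-cocycle $\omega$ on $M$ that vanishes on chains in $M_0$ and equals 1 on the generator.

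## B. COMPUTING THE FIXED POINT

### B.1 Safety

PROOF OF LEMMA 4.3. For any single $v$, safety of $\bar\xi$ is equivalent to $\xi_v\subseteq f(\bar\xi)_v$. This gives part 1.

Consider the earliest layer of a run that meets a coordinate of $\bar\beta$. Some value $w$ is not a minimum in this layer or in any later one, so the run misses $\beta_w$. Thus $\bar\beta$ is safe. Since $f(\bar\xi)_v$ does not depend on $\xi_v$, each step of Definition 4.2 preserves safety and can only enlarge the ensemble. Hence $\bar\beta\le\bar\Xi\le f(\bar\Xi)$. As $f$ reverses order, $f(\bar\Xi)_v\subseteq f(\bar\xi^v)_v=\Xi_v$, which proves part 2.

In part 3 we have $\bar\xi\ge\bar\xi^v$, so $\xi_v\subseteq f(\bar\xi)_v\subseteq f(\bar\xi^v)_v=\Xi_v$. □

Let $R_v$ be the set of ripe nodes with minimum $v$. A node satisfying (R1) knows that its whole layer is low. A node satisfying (R2) knows that some low value is not a minimum in its layer. So both kinds of node belong to the baseline.

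LEMMA B.1. *The ensemble $\bar R$ is safe.*

PROOF. Suppose that a run meets every $R_v$, and let $z$ be a ripe high node in it. Then $z$ satisfies (R2), so some layer earlier than $z$ lacks a low value as a minimum. Let $\ell$ be the first such layer, and let $w$ be the largest low value that it lacks. A node $y\in R_w$ of the run lies in a layer $j<\ell$. That layer is complete, so $y$ must satisfy (R3), and $b(y)\le 2k-2-w$.

The process of $z$ is high through time $\ell+1$. Hence every process with a low node at a time at most $\ell$ crashes in the following round. In particular, if $j>0$, then every process active at time $j$ sent a high node to $y$. So at most $n-t+b(y)$ processes are active at time $j$, and this also holds for $j=0$.

At least $k$ of them crash in round $j+1$. At least $k-1-w$ more crash in round $\ell+1$, since layer $\ell$ has the minima $w+1,\dots,k-1$. Fewer than $n-t$ processes remain, a contradiction. □

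### B.2 Scenarios for an Unripe Node

Fix an unripe time-$m$ node $x$ of a process $i$. Put $v=\min(x)$ and $b=b(x)$. If $x$ is high then $b\ge0$. If $x$ is low then $b\ge 2k-1-v\ge k$.

For $\ell<m$, let $S_\ell=S_\ell(x)$, and let $H_\ell$ be the set of high time-$\ell$ nodes seen by $x$. Let $G_\ell$ be the set of processes in $S_\ell$ with no node in $H_\ell$. We call them the *ghosts* of time $\ell$. Since (R2) fails, $|G_\ell|\ge c_\ell(x)\ge k$.

Let $S_m$ be the set of processes of $H_{m-1}$, or the set of all processes if $m=0$. Then $|S_m|=n-t+b$. Since (R1) fails, $i$ is high before time $m$. It follows that $i\in S_m$, and that every process of $S_{\ell+1}$ has a node in $H_\ell$. Therefore

$$S_{\ell+1}\subseteq S_\ell\setminus G_\ell,\qquad |H_\ell|\ge n-t,\qquad |S_\ell|\ge n-t+k\qquad(\ell<m).\tag{1}$$

For $1\le\ell\le m$, a process $p\in S_\ell$ and a set $A$ of time-$(\ell-1)$ nodes, let $p[A]$ be the time-$\ell$ node of $p$ that receives exactly $A$ together with those nodes of $H_{\ell-1}$ that belong to processes of $S_\ell$. We call $p[\{y\}]$ a *relay* of $y$. At time 0, let $p[\emptyset]$ denote the node of $p$ with input $k$.

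Choose $k$ ghosts $G_m=\{g_0,\dots,g_{k-1}\}\subseteq S_m$, with $g_v=i$ if $x$ is low and $i\notin G_m$ if $x$ is high. Put $H_m=\{p[\emptyset]:p\in S_m\setminus G_m\}$. If $x$ is high then $x\in H_m$.

A *scenario through time $\ell\le m$* is a run prefix in which, for every $j\le\ell$, the processes active at time $j$ are exactly $S_j$ and layer $j$ contains $H_j$. After a scenario through time $\ell-1$, we may give each $p\in S_\ell$ any node $p[A]$ with $A$ contained in layer $\ell-1$, independently of the other processes. This is because all processes of $S_{\ell-1}\setminus S_\ell$ crash in round $\ell$. The nodes of $H_\ell$ have this form with $A\subseteq H_{\ell-1}$. So they receive nothing from ghosts, and the nodes of the ghosts can be chosen freely.

We now build the *witness scenario*. For each $\ell\le m$ and $w\in L$, it has a ghost node $y_{w,\ell}$ with minimum $w$. For $\ell<m$, keep all low nodes seen by $x$, and proceed as follows.

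- If one of them has minimum $w$, choose such a node as $y_{w,\ell}$.
- Assign a different hidden process to each remaining $w$, which is possible because $c_\ell(x)\ge k$. Its node $y_{w,\ell}$ has input $w$ if $\ell=0$, and is a relay of $y_{w,\ell-1}$ otherwise.
- Give every other hidden process $p$ the node $p[\emptyset]$.

Finally, let $y_{w,m}=g_w[\{y_{w,m-1}\}]$, or let $g_w$ have input $w$ if $m=0$. Each $y_{w,m}$ has slack $b$.

For $w<v$, the nodes $y_{w,0},\dots,y_{w,m}$ form a chain of relays, and no other node sees $w$. If $x$ is low, then replacing $y_{v,m}$ by $x$ gives another scenario. In either case $x$ lies in a complete layer of some run. Hence $\bar\beta\le\bar R$.

When $x$ is low, we also put

$$e\triangleq\max\{0,\,2k-1-b\},\qquad J\triangleq\{e,\dots,k-1\}.$$

Then $v\in J$ and $b\ge 2k-1-e$. For $w<e$, the node $y_{w,m}$ is ripe by (R3).

### B.3 Proofs of Theorems 6.2 and 5.2

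PROOF OF THEOREM 6.2. Assume inductively that $\Xi_w=R_w$ for all $w<v$. Then $\bar\xi^v\le\bar R$, and Lemma B.1 gives $R_v\subseteq f(\bar R)_v\subseteq f(\bar\xi^v)_v=\Xi_v$.

Conversely, let $x$ be unripe with minimum $v$. We continue the above scenario containing $x$ to a run that meets $\xi^v_w$ for every $w\ne v$. This shows that $x\notin\Xi_v$. We have $b$ further crashes available.

*Case $v<k$.* For $w<e$ we have $y_{w,m}\in R_w=\xi^v_w$. In round $m+1$, crash all of $G_m$. Each $y_{w,m}$ with $w\in J\setminus\{v\}$ reaches one process, different for different $w$, and the other ghosts reach nobody. In round $m+2$, crash these $k-1-e$ receivers, each again reaching one process of its own. This uses $2k-1-e\le b$ crashes. Layer $m+2$ has every minimum in $(J\setminus\{v\})\cup\{k\}$. All its nodes have $c_{m+1}\le k-1-e$, so they belong to the baseline.

*Case $v=k$.* We need a ripe node with each low minimum. If $b<k$, take the nodes $y_{w,m}$. Otherwise, crash $g_0,\dots,g_{k-2}$ in round $m+1$, each reaching a different process of $H_m$. All of layer $m+1$ is low, and the node of $g_{k-1}$ is ripe with minimum $k-1$. The $k-1$ receivers have slack $b-k$, so they are ripe if $b<2k$. If $b\ge2k$, crash them in round $m+2$, each reaching a different process. The nodes reached are ripe by (R1). □

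PROOF OF THEOREM 5.2. Every decided value is a minimum, hence an input. Agreement follows from the safety of $\bar\Xi$.

Let $x$ be unripe at time $m$. By (1), the sets $G_0,\dots,G_{m-1}$ are disjoint and avoid $S_m$, so $mk\le t$. For $\ell\le m-2$, the process of $x$ did not hear from any member of $G_\ell$ in round $\ell+1$. These members really crashed, so $(m-1)k\le t'$. Termination and the time bound follow from Theorem 6.2. □

## C. PROOF OF UNBEATABILITY

Let $Q$ be a solution that dominates $\mathrm{Fix}_k$. By Theorem 6.2, every ripe node is $Q$-decided. Fix an unripe node $x$, with the notation of Appendix B.2. To prove Theorem 5.3, it suffices to show that $x$ is not $Q$-decided.

We first turn the decisions of $Q$ into a continuous map $F$. We then show that a degree of $F$ is preserved along relays, which settles the case of high $x$. For low $x$, we refine this degree to an index that vanishes in the presence of a decided node.

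### C.1 Weighted Layers

A *weighted layer* at time $\ell$ is a function $s$ from the time-$\ell$ nodes to $[0,1]$ whose support lies in one layer of some run. A node is *full* if its weight is 1, and *fractional* if its weight lies in $(0,1)$. Let $\chi(s)=\max\{0,2a-1\}$, where $a$ is the $(n-t)$-th largest weight.

Put $\delta=1/(4n)$ and $\tau_p=(2p-1)\delta$. The intervals $I_p=(\tau_p-\delta,\tau_p+\delta)$ are disjoint subsets of $(0,\frac12)$. When $\chi(s)>0$, define a weighted layer $\Phi s$ at time $\ell+1$ as follows. Each process $p$ whose node has weight $s_p>\frac12$ receives $\{y:s(y)>\tau_p\}$, and its new node gets the weight

$$\min\Big\{2s_p-1,\ \min_y|s(y)-\tau_p|/\delta\Big\}.$$

All other processes crash. This is a legal round after any run prefix containing the support of $s$, because at least $n-t$ processes survive and all survivors hear each other. The map $\Phi$ is continuous, since the weight of a process vanishes wherever its received set changes.

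OBSERVATION C.1. *Suppose that $s$ has $N\ge n-t$ full nodes and $u$ fractional nodes. Then $\chi(s)=1$, and $\Phi s$ has at most $u$ fractional nodes. All but at most $u$ of the $N$ processes have full nodes in $\Phi s$.*

Indeed, a fractional node reduces the new weight of at most one surviving process. That process is $p$ if the node's weight is in $I_p$, and the node's own process if its weight exceeds $\frac12$.

Let $\mathbf 1_w\in\mathbb R^V$ be the unit vector of the value $w$. For weighted layers at times up to $m+3$, define

$$F(s)\triangleq\sum_{y\ Q\text{-decided}}s(y)\,\mathbf 1_{Q(y)}+\chi(s)\,F(\Phi s),$$

omitting the last term when $\chi(s)=0$ or the time is $m+3$. The map $F$ is continuous. All nodes that contribute to $F(s)$ lie in one run, so uniform agreement gives $F(s)\in M\cup\{0\}$. Moreover,

$$F(s)_w>0\ \text{ only if some node in the support of }s\text{ sees }w.\tag{2}$$

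Call $s$ *good* if all of the following hold:

- it has a full low node;
- it has at most $k$ fractional nodes, of which at most one is high;
- it has at least $n-t$ full nodes, or a ripe node of positive weight.

LEMMA C.2. *If $s$ is good and its time is at most $m+1$, then $F(s)\ne0$.*

PROOF. A ripe node of positive weight contributes to $F(s)$. So assume that $s$ has $N\ge n-t$ full nodes. All nodes in the support of $\Phi s$ are low, and at least $N-k\ge1$ of them are full.

If $N<n-t+k$, then such a full node receives at most $(N-1)+1$ high nodes. Its slack is less than $k$, so it is ripe. If $N\ge n-t+k$, then $\Phi s$ has at least $n-t$ full nodes. Hence $\Phi^2s$ has a full node, which is ripe by (R1). □

### C.2 The Degree

A *ghost complex* at time $\ell\le m$ is a simplicial complex $\Gamma$ whose vertices are low nodes of $k$ fixed ghosts of time $\ell$, and each of whose simplices occurs in a scenario. Thus $\dim\Gamma\le k-1$. We realise a simplex $\rho$ as the set $|\rho|$ of weighted layers that equal 1 on $H_\ell$, vanish outside $H_\ell\cup\rho$, and have maximum 1 on $\rho$. Normalising the weights on $\rho$ identifies this set with the usual geometric simplex.

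A *menu* for $\Gamma$ assigns to each simplex $\rho$ and each $p\in S_\ell$ a nonempty set $\Lambda_p(\rho)$ of low time-$\ell$ nodes of $p$, subject to three conditions.

- The sets grow with $\rho$, and their union contains $\rho$.
- Any choice of at most one node per process from $H_\ell\cup\bigcup_p\Lambda_p(\rho)$ lies in a layer of some run.
- If $|S_\ell|<n-t+k$, then all nodes of the menu are ripe.

By (1), the last condition matters only when $\ell=m$ and $b<k$. Every element of $Z_k(S_\ell,\Lambda(\rho))$ is a good weighted layer.

LEMMA C.3 (SPREADING). *Let $\Lambda$ be a menu for $\Gamma$, and let $h$ be a map on $|\Gamma|$ carried by $\rho\mapsto Z_k(S_\ell,\Lambda(\rho))$. Then the inclusion of $|\Gamma|$ is homotopic to $h$ through good weighted layers. On $|\rho|$, the homotopy uses only nodes of $H_\ell$ and of $\Lambda(\rho)$.*

PROOF. We enlarge a set $U\subseteq S_\ell$, which initially consists of the $k$ ghosts of $\Gamma$. We maintain two properties of the current map. On the processes of $U$, it is carried by $Z_{k-1}(U,\Lambda(\cdot))$. Outside $U$, it gives weight 1 to the nodes of $H_\ell$ and weight 0 to all other nodes. The inclusion has these properties.

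Add the remaining processes $p$ one at a time, ghosts first. If $p$ has a node in $H_\ell$, begin by lowering its weight to 0. On $U\cup\{p\}$, the map is now carried by $Z_k(U\cup\{p\},\Lambda(\cdot))$. By Lemmas A.1 and A.2, there is a map carried by $Z_{k-1}(U\cup\{p\},\Lambda(\cdot))$, and we can move to it within the former carrier. Once $U=S_\ell$, move to $h$ in the same way.

At every moment there is a full low node, and there are at most $k$ fractional nodes, at most one of them high. Ghosts are added only when $\ell<m$, and during that phase the at least $n-t$ nodes of $H_\ell$ stay full. Afterwards at least $|S_\ell|-k$ nodes are full. If this number is less than $n-t$, then the full low node is ripe. So all the layers are good. □

Let $\Gamma$ be a ghost complex at time $\ell-1<m$. An injection of its $k$ ghosts into $G_\ell$ defines a *relay* $\Gamma'$ of $\Gamma$, in which each vertex is replaced by its relay at the assigned process. This is an isomorphic ghost complex at time $\ell$.

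LEMMA C.4 (RELAYING). *Identify $|\Gamma|$ with $|\Gamma'|$. The two maps into $M$ given by $F$ are homotopic. On $|\rho|$, the homotopy is zero in every low coordinate that no vertex of $\rho$ sees.*

PROOF. For the relay of $\rho$, let the menu consist of the low nodes $p[A]$ with $A\subseteq H_{\ell-1}\cup\rho$. If $\ell=m$, these nodes have slack $b$, so the third menu condition holds.

For $s\in|\Gamma|$, let $h(s)$ be the restriction of $\Phi s$ to the processes of $S_\ell$. As $s$ has at most $k-1$ fractional nodes, Observation C.1 shows that Lemma C.3 applies to $h$. Next, move from $h(s)$ to $\Phi s$ by raising the omitted weights one process at a time. All nodes are low, at most $k$ are fractional, and no full node is lost. So these layers are good.

By Lemma C.2, applying $F$ gives a homotopy in $M$ that ends at $F(\Phi s)$. Since $\chi(s)=1$, we have $0\ne F(\Phi s)\le F(s)$, so the segment between these two vectors lies in $M$. The claim about coordinates follows from (2). □

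For a $(k-1)$-dimensional cube $C$ of weighted layers on which $F\ne0$, let $\omega(C)$ be the value of $\omega$ on the image under $F$ of the barycentric subdivision of $C$. The vertices of each simplex of the subdivision are ordered by the dimension of their faces. If $\rho$ has $k$ vertices, then $|\rho|$ consists of $k$ cubes, one for each choice of a full vertex. Let $\deg\rho$ be the sum of $\omega$ over these cubes. Let $\deg\Gamma$ be the sum of $\deg\rho$ over the simplices of $\Gamma$ with $k$ vertices.

Call $\Gamma$ a *relative cycle* if, for each simplex in the mod 2 boundary of the sum of these simplices, some low value is seen by none of its vertices. Then $\deg\Gamma$ is the value of $\omega$ on a class in $H_{k-1}(M,M_0)$. By Lemma C.4, **relaying preserves the degree of a relative cycle**.

LEMMA C.5. *The simplex $\rho_0=\{y_{w,0}:w\in L\}$ and all its iterated relays have degree 1.*

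PROOF. The simplex $\rho_0$ is a relative cycle. For the face with inputs $W\subseteq L$, let the menu offer every process the inputs in $W$. If $t<k$, these nodes are ripe. Lemmas A.1 and A.2 give a carried map $h$, and by Lemma C.3 we may compute the degree from $F\circ h$.

By (2), $F\circ h$ sends the face $W$ to nonzero vectors supported in $W$. It is therefore linearly homotopic, as a map of pairs, to the standard identification of $|\rho_0|$ with the facet $L$. So $\deg\rho_0=1$, and relaying preserves this value. □

PROOF OF THEOREM 5.3 WHEN $x$ IS HIGH. Here $\rho=\{y_{w,m}:w\in L\}$ is an iterated relay of $\rho_0$, so it has degree 1. Hence $F(s)\notin M_0$ for some $s\in|\rho|$, which means that all low coordinates of $F(s)$ are positive. The node $x\in H_m$ is full in $s$. If it were $Q$-decided, then $Q(x)=k$, and all $k+1$ coordinates of $F(s)$ would be positive. This is impossible. □

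### C.3 The Index

From now on $x$ is low, and $e$ and $J$ are as in Appendix B.2. Call the nodes $y_{w,\ell}$ with $w<e$ *early*. A scenario is *tame* if it contains the early nodes of all its layers and no other node in it sees a value below $e$. The witness scenario is tame, and remains so when $x$ replaces $y_{v,m}$.

A *frame* at time $\ell$ is a family $z=(z_j)_{j\in J}$ of distinct low nodes, none of them early, in layer $\ell$ of a tame scenario. A frame at time $m$ determines a $k$-dimensional cube of weighted layers. In this cube the nodes of $H_m$ are full, the nodes $z_j$ and the $e$ early time-$m$ nodes have arbitrary weights, and all other nodes have weight 0.

LEMMA C.6. *For each $j\in J$, the map $F$ is nonzero on the face of this cube where $z_j$ has weight 0.*

PROOF. Let $s$ lie in this face. The early time-$m$ nodes are ripe, so we may assume that they have weight 0. Then $s$ has $u\le k-1-e$ low nodes of positive weight, and

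$$|H_m|=n-t+b-k\ge n-t+u.$$

If one of these low nodes is full, then $s$ is good. Otherwise, consider $\Phi s$. It has at least $n-t$ full nodes and at most $u$ fractional ones. A fractional high node can belong only to the process $p$ for which $I_p$ contains the largest low weight of $s$. So if $\Phi s$ has a full low node, then it is good, and we are done.

It remains to treat the case in which all full nodes of $\Phi s$ are high. Each of them received exactly $H_m$. Let $y$ be a full node of $\Phi^2s$. It receives all of them, so $S_{m+1}(y)$ contains only processes of $H_m$. All but at most $u$ of these processes sent high nodes to $y$. Thus $c_{m+1}(y)\le u<k$, and $y$ is ripe. □

For a frame $z$ at time $m$, let $\rho(z)$ be the simplex formed by $z$ and the early time-$m$ nodes. Define the *index*

$$D(z)\triangleq\deg\rho(z)+\sum_{j\in J}\omega(\text{face on which }z_j\text{ has weight }0)\in\mathbb Z_2 .$$

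It does not depend on the order of the nodes in the frame.

A *route* from time $\ell$ specifies, for each later time up to $m$, an injection of $J$ into the ghosts of that time that do not hold early nodes. Given a route, we define the index of a frame at time $\ell$ by relaying the frame along the route to time $m$. The following statements hold for every fixed route.

LEMMA C.7.

1. *If a frame $z$ at time $m$ has a $Q$-decided node, then $D(z)=0$.*
2. *The frame $(y_{j,0})_{j\in J}$ has index 1.*
3. *Let $z$ and $z'$ be frames at a time $\ell\ge1$ that extend the same tame scenario through time $\ell-1$. Suppose that $z_j$ and $z'_j$ belong to the same process for each $j$. For $B\subseteq J$, let $z^B$ use $z'_j$ for $j\in B$ and $z_j$ otherwise. Then $\sum_{B\subseteq J}D(z^B)=0$.*

PROOF. *Part 1.* Let $z_j$ be $Q$-decided. Then $F\ne0$ wherever $z_j$ has positive weight, and Lemma C.6 covers the rest of the cube. Since $\omega$ is a cocycle, its values on the $2k$ facets of the cube sum to 0. By tameness and (2), a facet on which an early node has weight 0 is mapped into $M_0$. The remaining facets contribute exactly $D(z)$.

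*Part 2.* After relaying, only the node with index $j$ sees the value $j$. So all faces in the sum defining $D$ are mapped into $M_0$. The degree term is 1 by Lemma C.5.

*Part 3.* We may assume that $z_j\ne z'_j$ for all $j$, as otherwise the terms cancel in pairs. The face on which coordinate $j$ has weight 0 does not depend on whether $j\in B$. So the face terms cancel.

Let $\Gamma$ be the ghost complex whose facets are the frames $z^B$, each joined with the early time-$\ell$ nodes. Every simplex of its mod 2 boundary omits an early node, so $\Gamma$ is a relative cycle. Since relaying preserves its degree, it remains to show that $\deg\Gamma=0$.

Form the cone over $\Gamma$ with a new apex. For a simplex $\rho$ of the cone, let $\Lambda_p(\rho)$ consist of the low nodes $p[A]$, where $A$ is a subset of the given layer $\ell-1$ that contains an early node $y_{w,\ell-1}$ only if $y_{w,\ell}\in\rho$. These sets are nonempty, because each $z_j$ receives a low node that is not early. They form a menu on $\Gamma$, since $b\ge k$.

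The cone has dimension $k$. By Lemmas A.1 and A.2, it admits a map $h$ carried by $Z_k(S_\ell,\Lambda(\cdot))$. By Lemma C.2, $F\circ h$ maps the cone into $M$. By tameness and (2), every simplex that omits an early node is mapped into $M_0$, both by $F\circ h$ and throughout the homotopy obtained from Lemma C.3. So $\deg\Gamma$ can be computed from $F\circ h$. The boundary of the cone is $\Gamma$ plus simplices that omit an early node. Hence $\deg\Gamma=0$. □

Call a node *plain* if it is at time 0, or has the form $p[A]$ with $A$ a set of ghost nodes.

LEMMA C.8. *Let $z$ be a frame at a time $\ell\ge1$ that extends a tame scenario through time $\ell-1$. Suppose that some value of $J$ is not a minimum in layer $\ell-1$, and that this layer contains a plain node that is not early. Then $D(z)=0$.*

PROOF. Let $z'_j$ be the node of the process of $z_j$ that receives all of layer $\ell-1$ except the early nodes. It is low, and $z'$ is a frame.

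We claim that $S_{\ell-1}(z'_j)=S_{\ell-1}$. This is clear if $\ell=1$. Otherwise, the plain node hears only ghosts and members of $S_{\ell-1}$, while the nodes of $H_{\ell-1}$ hear no ghosts. This proves the claim.

So exactly $e$ processes are hidden from $z'_j$ at time $\ell-1$, and

$$c_{\ell-1}(z'_j)\le e+|J|-1<k.$$

The iterated relay of $z'_j$ at time $m$ sees the same time-$(\ell-1)$ nodes as $z'_j$, so it is ripe. By Lemma C.7(1), $D(z^B)=0$ for every $B\ne\emptyset$. Lemma C.7(3) now gives $D(z)=0$. □

LEMMA C.9. *For every $\ell<m$ and every route, the frame $(y_{j,\ell})_{j\in J}$ has index 1.*

PROOF. We use induction on $\ell$. The base is Lemma C.7(2). For $\ell\ge1$, let $z_j=y_{j,\ell}$. Let $j^+$ be the cyclic successor of $j$ in $J$, and let $z'_j$ be the relay of $y_{j^+,\ell-1}$ at the process of $z_j$. Both frames extend the witness scenario through time $\ell-1$.

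Suppose that $\emptyset\ne B\ne J$. Some $j\in B$ has $j^+\notin B$, so two nodes of $z^B$ have minimum $j^+$. Thus some value of $J$ is not a minimum in $z^B$. Complete layer $\ell$ with $H_\ell$, the early nodes, and the node $p[\emptyset]$ for every other ghost $p$. The nodes $z'_j$ are plain, so Lemma C.8 applies to the relay of $z^B$ at time $\ell+1$. Hence $D(z^B)=0$.

Lemma C.7(3) now gives $D(z)=D(z')$. Up to order, $z'$ is a relay of $(y_{j,\ell-1})_{j\in J}$. So $D(z')=1$ by the induction hypothesis. □

PROOF OF THEOREM 5.3 WHEN $x$ IS LOW. Suppose that $x$ is $Q$-decided. If $m=0$, then $x=y_{v,0}$, and parts 1 and 2 of Lemma C.7 contradict each other.

Let $m\ge1$, and put

$$z_j=y_{j,m}\quad(j\in J),\qquad z'_v=x,\qquad z'_j=g_j[\{y_{v,m-1}\}]\quad(j\in J\setminus\{v\}).$$

Both frames extend the witness scenario through time $m-1$. We evaluate the terms in Lemma C.7(3).

- If $B=\emptyset$, then $D(z^B)=1$ by Lemma C.9.
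- If $v\in B$, then $z^B$ contains $x$, so $D(z^B)=0$ by Lemma C.7(1).
- If $B\ne\emptyset$ and $v\notin B$, then the only ghost nodes received by $z^B$ are the $y_{j,m-1}$ with $j\in J\setminus B$. Replace every other non-early ghost node of layer $m-1$ by the corresponding $p[\emptyset]$. This leaves $z^B$ unchanged, creates a plain node, and removes the values of $B$ from the minima of that layer. So $D(z^B)=0$ by Lemma C.8.

The sum is therefore 1, contradicting Lemma C.7(3).

Together with the high case, this shows that every $Q$-decided node is ripe, and hence $\mathrm{Fix}_k$-decided. So $Q$ does not strictly dominate $\mathrm{Fix}_k$. □

## D. COMPARISON WITH THE PREVIOUS PROTOCOL

We recall $\text{u-P}_{\min[k]}$ from [3]. Let $y$ be a time-$m$ node that did not hear from $d$ processes in round $m$, where $d=0$ if $m=0$. Its *hidden capacity* is the least number of processes hidden at a time $\ell\le m$, with $n-d-1$ processes counted as hidden at time $m$. It *knows that its minimum will persist* if its process saw that value by time $m-1$, or if it received at least $t-d$ nodes that see the value. An undecided process decides at $y$ in the following cases.

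1. The node $y$ is low or has hidden capacity less than $k$, and it knows that its minimum will persist.
2. The previous node of the process was low or had hidden capacity less than $k$.
3. $m=\lfloor t/k\rfloor+1$.

The first applicable case is used. The decision is the previous minimum in case 2, and the current minimum otherwise.

PROOF OF THEOREM 5.4. Since $n-d-1\ge k$, a high node has hidden capacity less than $k$ iff it satisfies (R2). A low node in case 1 either satisfies (R1) or has slack at most 0, so it is ripe. In case 2, either $y$ satisfies (R1) or the previous node was ripe. In case 3, $y$ is ripe by the proof of Theorem 5.2. This proves domination.

Conversely, a ripe high node falls under case 1, and the successor of a low node falls under case 2. This gives the one-round bound.

Now let $k\ge2$. If $1\le t<k$, then low nodes at time 0 are ripe, whereas $\text{u-P}_{\min[k]}$ makes no decision at time 0. If $t\ge k$, take the failure-free run in which one input is 0 and all others are $k$. A process with input $k$ has width $c_0=1$ at time 1, so it is ripe. None of the three cases applies to it by that time. □

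The last run also shows that $\text{u-P}_{\min[k]}$ can be beaten whenever $n>t\ge k\ge2$, even with a larger value set. Add the rule that an undecided process decides on its minimum at time 1 if it has seen all inputs and they comprise at most $k$ values. This rule fires only in runs in which agreement cannot fail, and it decides strictly earlier in the run above.
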